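\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{problem}[equation]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\hh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tX}{\widetilde X}
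\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title[Morse inequalities for analytic lattice cohomology]
{Morse inequalities for the analytic lattice cohomology of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of \'Agoston and N\'emethi, the Euler characteristic of the analytic lattice
cohomology of a normal surface singularity is the geometric genus. We prove that this identity
is the last member of a chain of inequalities: the truncated Euler characteristics lie
alternately above and below $p_g$, strictly so until the cohomology is exhausted. These
inequalities, together with $p_g\geq0$, generate all the linear inequalities between $p_g$ and
the ranks. We also find the exact minimum of $p_g$, and of each rank, when the top
cohomological degree is fixed.

For rational homology sphere links we show that, in each cohomological degree, the reduced
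analytic lattice cohomology has at most the rank of the topological one. This is the numerical
form of an injectivity conjecture of \'Agoston and N\'emethi.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Some discrete invariants of a complex normal surface singularity $(X,o)$ can be read from its
link, while others depend on the local ring. Lattice cohomology exists on both sides. The
topological version $\bH^*_{top}$ was introduced by N\'emethi \cite{N}. The analytic version
$\bH^*_{an}=\oplus_{q\geq0}\bH^q_{an}$ is due to \'Agoston and N\'emethi \cite{AN}. (We consider
only the canonical spin$^c$--structure, and omit it from the notation.) Their main theorem says
that, if the link is a rational homology sphere, then $\bH^*_{an}$ does not depend on the
resolution and its Euler characteristic is the geometric genus $p_g$
\cite[Theorems 4.3.2 and 4.5.2]{AN}.

This theorem was later extended to the other spin$^c$--structures \cite{AN2}, to higher
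dimensions \cite{AN3} and to curves \cite{AN4}. The most general version known to us is that of
N\'emethi and Schefler \cite{NS}. They categorify the codimension of any finite codimensional
submodule cut out by finitely many valuations, and in particular they remove the restriction on
the link.

These results widen the range of one identity, in which all the groups $\bH^q_{an}$ are summed
with signs. Here we strengthen the identity itself. {\it How does $p_g$ compare with the first
few groups alone? Which ranks can occur, and how are they restricted by the link?}

\subsection{}
We take coefficients in an arbitrary fixed field $\F$; for $\F=\Q$ the dimensions below are the
$\Z$--ranks of \cite{AN}. If the link is not a rational homology sphere, then $\bH^*_{an}$ is
understood in the sense of \cite{NS}, see \ref{ss:review}. With $w_{an}$ the analytic weight
function, set
$$b_0=eu(\bH^0_{an})=-\min w_{an}+\dim\bH^0_{an,red},\qquad b_q=\dim\bH^q_{an}\quad(q\geq1).$$
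Let $d$ be the largest $q$ with $\bH^q_{an}\neq0$, and define
$$\kappa_q=(-1)^q\big(b_0-b_1+\cdots+(-1)^qb_q-p_g\big).$$
Thus $b_0=p_g+\kappa_0$, and $b_q=\kappa_{q-1}+\kappa_q$ for $q\geq1$.

\begin{mainthm}\label{th:A}
For every normal surface singularity, $\kappa_q>0$ if $0\leq q<d$, and $\kappa_q=0$ if $q\geq d$.
In other words,
$$b_0\geq p_g,\qquad b_0-b_1\leq p_g,\qquad b_0-b_1+b_2\geq p_g,\qquad\ldots,$$
and the inequality ending with $b_q$ is an equality if and only if $\bH^{>q}_{an}=0$.
\end{mainthm}

The Euler characteristic theorem is the case $q\geq d$. The case $q=0$ shows that the graded
root and $p_g$ together decide whether all the higher groups vanish. If they do not vanish, then
the lower groups must be large.

\begin{mainthm}\label{th:B}
If $d\geq1$, then
$$p_g\geq2d+2,\qquad b_0-p_g\geq2^{d+1}-d-2,\qquad
b_q\geq\sum_{s=q}^{d}2^{s-q}\binom sq\quad(1\leq q\leq d).$$
For every $d\geq1$ there is a singularity with rational homology sphere link for which all of
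these are equalities.
\end{mainthm}

Any linear form in $p_g,b_0,b_1,\ldots$ can be rewritten in terms of
$p_g,\kappa_0,\kappa_1,\ldots$. Hence the next theorem says that no linear inequality is missing
from Theorem \ref{th:A}, apart from $p_g\geq0$.

\begin{mainthm}\label{th:C}
Let $\lambda,\lambda_0,\lambda_1,\ldots$ be real numbers. Then
$\lambda p_g+\sum_q\lambda_q\kappa_q$ is bounded from below on the singularities with rational
homology sphere link if and only if $\lambda\geq0$ and all $\lambda_q\geq0$.
\end{mainthm}

\subsection{}
For rational homology sphere links there is a graded morphism $\bH^*_{an}\to\bH^*_{top}$, and
\cite[Conjecture 4.7.5]{AN} predicts that it is injective. Taken literally this is too strong:
in \cite[Example 4.8.12]{AN} the minimal analytic weight is $-1$ and the minimal topological
weight is $0$, so the lowest analytic summand is sent to zero. We prove that the predicted
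inequalities between the ranks hold nevertheless. Define $b_q^{top}$ from $\bH^*_{top}$ in the
same way as $b_q$.

\begin{mainthm}\label{th:D}
If the link is a rational homology sphere, then $b_q\leq b_q^{top}$ for all $q\geq0$. Moreover,
for all $q\geq0$ and $j\geq1$,
$$\dim\ker\big(U^j\,|\,\bH^q_{an,red}\big)\leq\dim\ker\big(U^j\,|\,\bH^q_{top,red}\big).$$
\end{mainthm}

In particular, the known bound $p_g\leq eu(\bH^0_{top})$ (see \cite[(3.2.9)]{AN}) is refined to
$p_g\leq eu(\bH^0_{an})\leq eu(\bH^0_{top})$. Corollary \ref{cor:top} characterizes the
singularities which attain it.

\subsection{}
The proofs start from the formula of Hiraoka and Shirai \cite{HS}, which expresses the total
lifetime of persistent homology by minimal spanning acycles (see also \cite{STY}). It implies
that the signed truncated Euler characteristics are superadditive in the weight function. For the
equality case and the lower bounds we treat the lattice like a cellular resolution in the sense
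of Bayer and Sturmfels \cite{BS}, and pass to the minimal one.

Theorem \ref{th:A} is analogous to Serre's positivity of the partial Euler characteristics of
Koszul homology \cite{Se}. The combinatorial bound behind Theorem \ref{th:B} is in the spirit of
the bounds of Meshulam \cite{Me} and Athanasiadis \cite{At} for finite lattices, and of Brun and
R\"omer \cite{BR} for multigraded Betti numbers. It uses two regularity estimates from
\cite{DHS,Wo}, which we reprove in our language.

\subsection{}
The article is organized as follows. Section \ref{s:prel} collects general facts on weight
functions. Section \ref{s:an} proves Theorems \ref{th:A} and \ref{th:D} and the inequalities of
Theorem \ref{th:B}. Section \ref{s:ex} constructs the singularities needed for the sharpness in
Theorem \ref{th:B} and for Theorem \ref{th:C}. The purely combinatorial part of Theorem
\ref{th:B} is kept for Section \ref{s:comb}, which depends only on Section \ref{s:prel}.

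\section{Preliminaries. Weight functions and truncated Euler characteristics}\label{s:prel}

\subsection{Weighted complexes}
A {\it based complex} is a finite dimensional chain complex $P=\oplus_{q\geq0}P_q$ over $\F$,
with a basis $\cG_q$ of each $P_q$, such that the linear form $\varepsilon$ equal to $1$ on
$\cG_0$ vanishes on $\partial P_1$. In degree zero, `cycle' means an element of
$\ker\varepsilon$. We write $\widetilde H_q$ for cycles modulo boundaries and $H_q$ for the
unreduced homology. We call $P$ {\it acyclic} if $P_0\neq0$ and $\widetilde H_*(P)=0$. A basis
element $g'$ is a {\it face} of $g$ if it occurs in $\partial g$.

Let $P$ be acyclic. A {\it weight} is an integer valued function $w$ on the basis with
$w(g')\leq w(g)$ whenever $g'$ is a face of $g$. The basis elements of weight at most $n$ span a
subcomplex $P^{\leq n}$. For a set $T$ of basis elements, $w(T)$ is the sum of their weights and
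$T^{\leq n}=T\cap P^{\leq n}$. Writing $[\,\cdot\,]$ for the indicator of a condition, define
$$b_0(w)=\sum_{n\in\Z}\big(\dim H_0(P^{\leq n})-[n\geq0]\big)
=-\min_{\cG_0}w+\sum_{n\in\Z}\dim\widetilde H_0(P^{\leq n}),$$
$$b_q(w)=\sum_{n\in\Z}\dim H_q(P^{\leq n})\quad(q\geq1),\qquad
e_q(w)=\sum_{i=0}^q(-1)^{q-i}b_i(w).$$
If $P$ is the cellular complex of a rectangle with weighted cubes, then $P^{\leq n}$ is the
complex of the sublevel space $S_n$. The lattice cohomology is $\bH^q=\oplus_nH^q(S_n,\F)$, with
$U$ acting by restriction, and the reduced version uses $\widetilde H^q$. So the above numbers
are the ones used in the introduction.

\begin{lemma}\label{lem:strict}
If $w(g')<w(g)$ whenever $g'$ is a face of $g$, then
$\sum_n\dim\widetilde H_q(P^{\leq n})\geq\rank(\partial|P_{q+1})$.
\end{lemma}

\begin{proof}
Let $Z_n$ be the space of $q$--cycles of $P^{\leq n}$. The $q$--boundaries of $P^{\leq n}$ lie in
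$Z_{n-1}$, so $\dim\widetilde H_q(P^{\leq n})\geq\dim Z_n-\dim Z_{n-1}$. Sum over $n$.
\end{proof}

\subsection{Spanning trees}
A {\it $(q+1)$--tree} is a subset $T\subset\cG_{q+1}$ whose boundaries form a basis of
$\partial P_{q+1}$. It is {\it minimal for $w$} if it minimizes $w(T)$. The next lemma is a form
of the lifetime formula of \cite{HS}.

\begin{lemma}\label{lem:tree}
With $T$ running over the $(q+1)$--trees,
$$e_q(w)=\min_Tw(T)-\sum_{i\leq q}(-1)^{q-i}w(\cG_i).$$
A tree $T$ is minimal if and only if $\partial T^{\leq n}$ spans $\partial P_{q+1}^{\leq n}$ for
every $n$.
\end{lemma}

\begin{proof}
Fix $T$ and put $\eta_n=\dim\partial P^{\leq n}_{q+1}-|T^{\leq n}|\geq0$. Then
$$\sum_{i\leq q}(-1)^{q-i}\dim H_i(P^{\leq n})
=\sum_{i\leq q}(-1)^{q-i}|\cG_i^{\leq n}|-|T^{\leq n}|-\eta_n.$$
For each $n\geq0$ subtract from this identity its stable version, valid for $n\gg0$. Then sum
over all $n\in\Z$, using $\sum_n([n\geq m]-[n\geq0])=-m$. The result is
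$$e_q(w)=w(T)-\sum_{i\leq q}(-1)^{q-i}w(\cG_i)-\sum_n\eta_n.$$
Extending bases level by level produces a tree with all $\eta_n=0$.
\end{proof}

Since the minimum of a sum is at least the sum of the minima, we obtain the following.

\begin{corollary}\label{cor:super}
Any two weights satisfy $e_q(w'+w'')\geq e_q(w')+e_q(w'')$. In case of equality, every
$(q+1)$--tree minimal for $w'+w''$ is minimal for both $w'$ and $w''$.
\end{corollary}

\subsection{Models of a graph}\label{ss:models}
Let $\Theta$ be a simple graph, possibly infinite. A set of vertices is {\it independent} if it
contains no edge. By `subgraph' we always mean an induced one. For a vertex $v$, the subgraph
$\Theta-v$ is obtained by removing $v$, and $\Theta_v$ by removing $v$ and its neighbours.

\begin{definition}
A {\it model} of $\Theta$ is a based complex $P$ in which each basis element $g$ is labelled by
an independent set $\sigma_g$, such that
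\begin{itemize}
\item[(a)] $\sigma_{g'}\supset\sigma_g$ whenever $g'$ is a face of $g$;
\item[(b)] for every independent set $\sigma$, the subcomplex
$P(\sigma)=\langle g:\sigma_g\supset\sigma\rangle$ is acyclic.
\end{itemize}
The model is {\it minimal} if all the inclusions in (a) are strict.
\end{definition}

For a finite graph, models are free resolutions of the vertex cover ideal. We only consider
graphs which have a model, and we use the following standard facts.

\smallskip
(M1) If $g$ has a face $g'$ with the same label, then $P/\langle g,\partial g\rangle$ is again a
model, whose basis is obtained by omitting $g$ and $g'$. Hence every model has a minimal model as
a quotient.

(M2) By (b) and induction on the degree, any two models are chain homotopy equivalent through
maps and homotopies which respect all the subcomplexes $P(\sigma)$. Therefore, if a weight is an
order reversing function of the label, then the homology of $P^{\leq n}$ is the same for all
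models. So is the homology of $P(\sigma)/\sum_{\tau\supsetneq\sigma}P(\tau)$. In a minimal model
this last complex has zero differential, so its homology counts the basis elements labelled by
$\sigma$. It follows that the minimal model is unique up to an isomorphism respecting the
$P(\sigma)$. We denote its top degree by $\rho(\Theta)$.

(M3) In a minimal model, no cycle of $P(\sigma)$ involves a basis element with label $\sigma$,
because it is a boundary in $P(\sigma)$. In particular no basis element is a cycle, and so
$P_i\neq0$ for $0\leq i\leq\rho(\Theta)$. Applying this to differences of elements of $\cG_0$, we
see that the labels of $\cG_0$ are the maximal independent sets, each occurring once.

(M4) Intersecting the labels with a subgraph gives a model of that subgraph. If $P$ is minimal,
then $P(v)$, with $v$ removed from the labels, is the minimal model of $\Theta_v$.

\smallskip
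For the minimal model $P$ we write
$$\zeta(\Theta)=\sum_q\zeta_q(\Theta)\,t^q,\qquad\zeta_q(\Theta)=\rank(\partial|P_{q+1}).$$
Inequalities between polynomials are meant coefficientwise. By (M1) and (M4), neither $\rho$ nor
$\zeta$ increases when we pass to a subgraph. By (M3), $\Theta$ has $\zeta_0(\Theta)+1$ maximal
independent sets.

For $r\geq1$, call a finite graph {\it $r$--critical} if it has $\rho\geq r$ while its proper
subgraphs have $\rho<r$. Every graph with $\rho\geq r$ has an $r$--critical subgraph. Indeed, the
vertices fall into finitely many classes according to the labels which contain them, and the
minimal model stays minimal if we keep one vertex from each class.

\section{The analytic lattice cohomology and the geometric genus}\label{s:an}

\subsection{Review of the construction}\label{ss:review}
Fix a good resolution $\tX\to X$ with exceptional curve $E=\cup_vE_v$. Let $(\cO,\mm)$ be the
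local ring of $(X,o)$, and consider the $\cO$--module
$$\cM=H^0(\tX\setminus E,\Omega^2_{\tX})/H^0(\tX,\Omega^2_{\tX}).$$
For an effective cycle $l=\sum l_vE_v$ put
$$F(l)=H^0(\cO_{\tX}(-l))\subset\cO,\qquad
G(l)=H^0(\Omega^2_{\tX}(l))/H^0(\Omega^2_{\tX})\subset\cM,\qquad\hh(l)=\codim F(l).$$
By Laufer's duality, $\dim\cM=p_g$ and $\dim G(l)=h^1(\cO_l)$, see \cite[\S4.1]{AN}.

Choose $c$ with $G(c)=\cM$. Write $R(x,y)$ for the rectangle with extreme corners $x\leq y$, and
set $R=R(0,c)$. With $E_I=\sum_{v\in I}E_v$, the cubes of $R$ are $(l,I)=R(l,l+E_I)$. The analytic
lattice cohomology is that of the weight
\begin{equation}\label{eq:wan}
w_{an}(l,I)=\hh(l+E_I)-h^1(\cO_l).
\end{equation}
If all the $E_v$ are rational, this is the maximum of $\hh-h^1$ over the vertices of the cube, by
\cite[Lemma 4.4.4 and (5.2.2)]{AN}. So we recover the definition of \cite{AN}. In \cite{NS} the
valuations are doubled. This amounts to halving the cubes and giving the centre of $(l,I)$ the
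weight \eqref{eq:wan}. Hence, for any link, the sublevel spaces of \cite{NS} meet $R$ in ours.
They retract onto these intersections, since the weight does not decrease when a coordinate moves
away from its range in $R$.

\subsection{The graph of functions and forms}
Let $\Theta_X$ be the bipartite graph on $\cO\sqcup\cM$ in which $f$ and $\omega$ are joined when
$f\omega\neq0$ in $\cM$.

\begin{lemma}\label{lem:model}
The cellular complex of $R$, with $(l,I)$ labelled by $F(l+E_I)\sqcup G(l)$, is a model of
$\Theta_X$.
\end{lemma}

\begin{proof}
The labels are independent and satisfy (a). Let $A\sqcup B$ be independent. Let $x_v\geq0$ be the
largest pole order along $E_v$ of an element of $B$ (zero if there is no pole). Let $y_v$ be the
minimum of $c_v$ and of the vanishing orders along $E_v$ of the elements of $A$. Since the products
$f\omega$ have no poles, $x\leq y$. The cubes whose label contains $A\sqcup B$ are exactly those
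of $R(x,y)$.
\end{proof}

In a model with labels $F_g\sqcup G_g$, where $F_g\subset\cO$ is a subspace of finite codimension
and $G_g\subset\cM$ is a subspace, we write
$$w'(g)=\codim F_g,\qquad w''(g)=-\dim G_g,\qquad w_{an}=w'+w''.$$
By (M2), the numbers $b_q$ of these three weights can be computed in any such model, for instance
in the minimal one.

\subsection{The truncated Euler characteristics}

\begin{proof}[Proof of Theorem \ref{th:A}]
On $R$, a non-empty sublevel space of $w'$ is a union of rectangles $R(0,x)$, and one of $w''$ is
a union of rectangles $R(x,c)$. All these spaces are contractible. As $\min w'=0$ and
$\min w''=-p_g$, we get $e_q(w')=0$ and $e_q(w'')=(-1)^qp_g$. By Corollary \ref{cor:super},
$$\kappa_q=e_q(w_{an})-e_q(w')-e_q(w'')\geq0.$$
If $q\geq d$, then $\kappa_q+\kappa_{q+1}=b_{q+1}=0$, so $\kappa_q=0$.

Conversely, assume that $\kappa_q=0$. Let $P$ be the minimal model of $\Theta_X$. By Corollary
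\ref{cor:super} it has a $(q+1)$--tree $T$ minimal for both $w'$ and $w''$. For $g\in\cG_{q+1}$
let $x_g$ be the unique element of $\langle T\rangle$ with $\partial x_g=\partial g$.

We claim that $x_g\in P(F_g)$, and use induction on $n=w'(g)$. By Lemma \ref{lem:tree}, $x_g$
involves only elements $g'$ with $w'(g')\leq n$. Write $x_g=x+y$, where $x$ collects the terms
with $F_{g'}=F_g$. The cycle $\partial y=\partial(g-x)$ lies in $P(F_g)$. It involves no $g''$
with $F_{g''}=F_g$. Indeed, such a $g''$ would be a face of a term $g'$ of $y$, and then
$F_{g'}\subsetneq F_g$ would give $w'(g')>n$. Therefore
$$\partial y\in\sum_{F\supsetneq F_g}P(F),$$
where $F$ runs over the finitely many subspaces occurring in the labels. Every subset of $\cO$ is
independent, and $P(F)\cap P(F')=P(F\cup F')$. So by the Mayer--Vietoris sequence this sum is zero
or acyclic. Hence $\partial y$ is a combination of boundaries $\partial g'$ with
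$F_{g'}\supsetneq F_g$, and $y$ is the same combination of the $x_{g'}$. By induction
$y\in P(F_g)$, which proves the claim.

The same argument for $w''$ gives $x_g\in P(G_g)$. Thus $g-x_g$ is a cycle of $P(\sigma_g)$, and
(M3) forces $g\in T$. So $T=\cG_{q+1}$, that is, $\partial$ is injective on $P_{q+1}$. Then
$\partial P_{q+2}=0$, and by (M3) $P_i=0$ for $i\geq q+2$. Consequently no subcomplex of $P$ has
homology in degrees above $q$, and $d\leq q$.
\end{proof}

\begin{remark}
The proof used only that the filtrations $F$ and $G$ come from finitely many valuations. So
Theorem \ref{th:A} holds for every realizable submodule in the sense of \cite{NS}, with its
codimension in place of $p_g$. This covers the delta invariant of reduced curves and the geometric
genus in higher dimensions.
\end{remark}

\subsection{Lower bounds in terms of the top degree}\label{ss:lower}
We prove the inequalities of Theorem \ref{th:B}, using Lemma \ref{lem:crit} and Proposition
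\ref{prop:zeta} from Section \ref{s:comb}. Assume $d\geq1$. The minimal model of $\Theta_X$ has a
non-zero $d$--cycle, hence $\rho(\Theta_X)\geq d+1$.

On the minimal model, $w_{an}$ drops strictly on passing to a face. So Lemma \ref{lem:strict} and
Proposition \ref{prop:zeta} give, for $1\leq q\leq d$,
$$b_q\geq\zeta_q(\Theta_X)\geq\sum_{s=q}^d2^{s-q}\binom sq.$$
The other two inequalities are the case $r=d+1$ of the next two propositions.

\begin{proposition}
If $\rho(\Theta_X)\geq r\geq1$, then $b_0\geq p_g+2^r-r-1$.
\end{proposition}

\begin{proof}
For a subgraph $\Theta$ of $\Theta_X$, let $\nu(\Theta)$ be the number of its maximal independent
sets with at least two vertices in $\cM$. This number does not increase on passing to a subgraph,
since distinct maximal independent sets of the subgraph have distinct maximal extensions.

First we show by induction on $r$ that $\rho(\Theta)\geq r$ implies $\nu(\Theta)\geq2^r-r-1$. This
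is trivial for $r=1$. For $r>1$ we may assume that $\Theta$ is $r$--critical. Choose an edge
$\{f,\omega\}$. By Lemma \ref{lem:crit}, both $\Theta_f$ and $\Theta_\omega$ have $\rho\geq r-1$.
By Proposition \ref{prop:zeta}, the number of maximal independent sets containing $\omega$ is
$\zeta_0(\Theta_\omega)+1\geq2^{r-1}$. A maximal independent set is determined by its part in
$\cM$, so at most one of these is not counted by $\nu$. The sets containing $f$ are different
from them, and contribute $\nu(\Theta_f)\geq2^{r-1}-r$. This completes the induction.

Now fix an $r$--critical $\Theta\subset\Theta_X$, with vertex set $A\sqcup B$. Neither $\Theta$ nor
any $\Theta_\omega$ has an isolated vertex, by Lemma \ref{lem:crit}. Hence $A$ and the sets
$\{f\in A:f\omega=0\}\sqcup\{\omega\}$, $\omega\in B$, are maximal independent. They are not counted
by $\nu$, so
$$\zeta_0(\Theta)\geq2^r-r-1+|B|.$$
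Let $V\subset\cM$ be the linear span of $B$. On $R$ write $w_{an}=w_1+w_2$, where
$$w_1(g)=\codim F_g-\dim(G_g\cap V),\qquad w_2(g)=-\dim\big((G_g+V)/V\big).$$
As for $w''$, the non-empty sublevel spaces of $w_2$ are contractible, so
$b_0(w_2)=p_g-\dim V\geq p_g-|B|$. The weight $w_1$ is a strictly order reversing function of the
labels for the subgraph on $\cO\sqcup V$, and this subgraph contains $\Theta$. Since $w_1(0)=0$,
Lemma \ref{lem:strict}, applied to its minimal model, gives $b_0(w_1)\geq\zeta_0(\Theta)$. Finally,
$b_0\geq b_0(w_1)+b_0(w_2)$ by Corollary \ref{cor:super}.
\end{proof}

\begin{proposition}
If $\rho(\Theta_X)\geq r\geq2$, then $p_g\geq2r$.
\end{proposition}

\begin{proof}
If $f\in\cO$ is a vertex of an $r$--critical subgraph $\Theta$, then $\rho(\Theta_f)\geq1$. So
$\Theta_f$ has an edge, $f$ kills a non-zero element of $\cM$, and $f\in\mm$. Therefore it is
enough to prove the following, for all $r\geq0$: {\it if $\cN\subset\cM$ is a submodule and the
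subgraph on $\mm\sqcup\cN$ has $\rho\geq r$, then $\dim\cN\geq2r$.}

We use induction on $r$. Let $r\geq1$, and let $\Theta$ be $r$--critical in $\mm\sqcup\cN$. For each
vertex $f\in\mm$ of $\Theta$, the graph $\Theta_f$ lies in $\mm\sqcup\ker(f|\cN)$, so
$\dim\ker(f|\cN)\geq2r-2$. We are done if $\dim f\cN\geq2$ for one such $f$. Assume therefore that
$\dim f\cN=1$ for all of them.

Choose an edge $\{f_1,\omega_1\}$ of $\Theta$, then an edge $\{f_2,\omega_2\}$ of an
$(r-1)$--critical subgraph of $\Theta_{f_1}$, and so on. We obtain $r$ edges with $f_i\omega_j=0$
for $i<j$. On $\cN$ write $f_i\omega=\ell_i(\omega)s_i$ with $s_i\neq0$. The linear forms $\ell_i$
are independent, by triangularity. Each $\C s_i$ is a submodule, hence is killed by $\mm$, and so
$\ell_j(s_i)=0$ for all $i,j$. It remains to see that the $s_i$ are independent.

Suppose that $\sum_{i\in J}\alpha_is_i=0$ is a relation with minimal non-empty support; then
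$|J|\geq2$. For $a\in(\C^*)^J$, the kernel of $\sum_{i\in J}a_if_i$ on $\cN$ is the preimage of the
line $\C\cdot(\alpha_i/a_i)_{i\in J}$ under the surjection $(\ell_i)_{i\in J}$. This gives
infinitely many different kernels. But the kernel of a function $f$ on $\cM$ is
$G(\min\{c,\mathrm{div}_Ef\})$, and there are only finitely many such spaces.
\end{proof}

\subsection{Comparison with the topological lattice cohomology}
Assume that the link is a rational homology sphere. We use the minimal good resolution, for which
the anticanonical cycle $Z_K$ is effective, and we take $c=\lfloor Z_K\rfloor$. Then $G(c)=\cM$ and
$H^1(\cO_{\tX}(-c))=0$ by \cite[\S4.1]{AN}. Moreover, $\bH^*_{top}$ is computed on the same
rectangle $R$ \cite[3.2.7]{AN}. Its weight $w_{top}$ assigns to a cube the maximum of
$\chi(l)=\chi(\cO_l)$ over the vertices.

Set $w_\Delta=w_{top}-w_{an}$. At a lattice point $l$, this is the dimension of the cokernel of
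$H^0(\cO_{\tX})\to H^0(\cO_l)$ \cite[Lemma 4.7.2]{AN}. Hence $w_\Delta(l)\geq0$ and
$w_\Delta(0)=w_\Delta(c)=0$. The additional fact we need is the following.

\begin{lemma}\label{lem:diff}
$w_\Delta$ is a weight.
\end{lemma}

\begin{proof}
Since $E_v$ is rational, one of the two cohomology groups of $\cO_{E_v}(-x)$ vanishes. So the
sequence $0\to\cO_{E_v}(-x)\to\cO_{x+E_v}\to\cO_x\to0$ gives
\begin{align*}
\dim F(x)/F(x+E_v)&\leq h^0(\cO_{E_v}(-x))=\max\{0,\chi(x+E_v)-\chi(x)\},\\
\dim G(x+E_v)/G(x)&\leq h^1(\cO_{E_v}(-x))=\max\{0,\chi(x)-\chi(x+E_v)\}.
\end{align*}
If $x\leq y$ and $x_v=y_v$, then $F(y)/F(y+E_v)$ embeds in $F(x)/F(x+E_v)$, and $G(x+E_v)/G(x)$
embeds in $G(y+E_v)/G(y)$.

Let $g=(l,I)$ and $v\in I$. For the face $g'=(l,I\setminus v)$, let $x$ be a vertex of $g'$ where
$\chi$ is largest. Then
$$w_{top}(g)-w_{top}(g')\geq\dim\frac{F(x)}{F(x+E_v)}\geq
\dim\frac{F(l+E_{I\setminus v})}{F(l+E_I)}=w_{an}(g)-w_{an}(g').$$
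For the face $g'=(l+E_v,I\setminus v)$, let $x+E_v$ be a vertex of $g'$ where $\chi$ is largest.
Then
\[w_{top}(g)-w_{top}(g')\geq\dim\frac{G(x+E_v)}{G(x)}\geq\dim\frac{G(l+E_v)}{G(l)}
=w_{an}(g)-w_{an}(g').\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
As $\min w_\Delta=0$, we have $b_0(w_\Delta)\geq0$. So $b_0^{top}\geq b_0+b_0(w_\Delta)\geq b_0$ by
Corollary \ref{cor:super}. For $q\geq1$, the inequality $b_q\leq b_q^{top}$ is the case $j\gg0$ of
the second statement, which we prove next.

For any weight $w$ on $R$, the sum $\oplus_nP^{\leq n}$ is a complex of free $\F[U]$--modules. Its
differential in degree $q+1$ has the matrix $(\partial_{g'g}U^{w(g)-w(g')})$. Let
$U^{a_1},\ldots,U^{a_m}$ be the invariant factors of this matrix, with $a_1\leq\cdots\leq a_m$.
Here $m=\rank(\partial|P_{q+1})$ does not depend on $w$. The module
$\oplus_n\widetilde H_q(S_n)$ is the torsion of the cokernel, namely $\oplus_i\F[U]/(U^{a_i})$, and
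$\bH^q_{red}$ is its dual. Hence
$$\dim\ker(U^j\,|\,\bH^q_{red})=\sum_i\min\{a_i,j\}
=\min_{0\leq k\leq m}\big(a_1+\cdots+a_k+j(m-k)\big).$$
Now $a_1+\cdots+a_k$ is the least exponent of a non-zero $k\times k$ minor. That is, it is the
minimum of $w(K)-w(K')$ over the sets of $k$ columns $K$ and $k$ rows $K'$ on which $\partial$ has
non-zero determinant. For such a pair there is a bijection $K\to K'$ sending each cube to one of
its faces. By Lemma \ref{lem:diff}, $w_\Delta(K)-w_\Delta(K')\geq0$. So none of these minima
decreases when $w_{an}$ is replaced by $w_{top}$.
\end{proof}

The next statement extends \cite[Proposition 4.6.11]{AN} beyond almost rational graphs.

\begin{corollary}\label{cor:top}
The equality $p_g=eu(\bH^0_{top})$ holds if and only if $\bH^{\geq1}_{an}=0$ and
$\bH^0_{an}\to\bH^0_{top}$ is an isomorphism. This is also true with integer coefficients.
\end{corollary}

\begin{proof}
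The `if' part follows from Theorem \ref{th:A}. Assume that $p_g=b_0^{top}$. The chain
$p_g\leq b_0\leq b_0+b_0(w_\Delta)\leq b_0^{top}$ shows that $\kappa_0=0$ and $b_0(w_\Delta)=0$. By
Theorem \ref{th:A}, $\bH^{\geq1}_{an}$ vanishes over every field, hence over $\Z$.

Let $T$ be a spanning tree of the $1$--skeleton of $R$ which is minimal for $w_{top}$. By Corollary
\ref{cor:super} it is also minimal for $w_{an}$, $w_\Delta$, $w'$ and $w''$. By Lemma
\ref{lem:tree}, $\pi_0(S_n\cap T)=\pi_0(S_n)$ for each of these five weights. So for $w'$, $w''$
and $w_\Delta$, each non-empty $S_n\cap T$ is a subtree containing $0$ or $c$.

Let $\gamma\subset T$ be the path from $0$ to $c$. It follows that these three weights, and hence
$w_{an}$ and $w_{top}$, do not increase as one moves in $T$ towards $\gamma$. Thus
$\pi_0(S_n)=\pi_0(S_n\cap\gamma)$ in both theories. Finally, $w_\Delta$ vanishes on a subtree
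containing both $0$ and $c$, so $w_{an}=w_{top}$ on $\gamma$.
\end{proof}

\section{Examples. Sharpness of the inequalities}\label{s:ex}

\subsection{Singularities built from cuspidal curves}\label{ss:constr}
Let $C$ be a rational projective curve whose singularities are $\delta$ ordinary cusps
$p_1,\ldots,p_\delta$. Fix $0\leq N\leq\delta$, and a line bundle $\cL$ of positive degree such
that, for some $k\geq1$,
\begin{equation}\label{eq:L}
H^0(\cL^j)=0\ \text{ for }0<j<k,\qquad H^1(\cL^j)=0\ \text{ for }j\geq k.
\end{equation}

Identify disjoint neighbourhoods of the cusps with $\{x^2+y^3=0,\ |y|<5\}$, and trivialize
$\cL^{-1}$ there, with fibre coordinate $z$. Take the open disc bundle of radius $1/2$ in
$\cL^{-1}$, for a metric which equals $|z|$ over $|y|\leq4$. At $p_i$ remove the part over
$|y|\leq1$, and glue in
$$\{x^2+y^3+z^{m_i}=0,\ |y|<4,\ |z|<1/2\}$$
by the map $(x,y,z)\mapsto\big(x\sqrt{1+z^{m_i}/y^3},\,y,\,z\big)$ over $1<|y|<4$. We take $m_i=7$
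for $i\leq N$ and $m_i=1$ for $i>N$.

The result is a normal Gorenstein surface $S$, containing $C$ as a Cartier divisor with
$\cO_C(-C)=\cL$. It is singular exactly at $p_1,\ldots,p_N$. Each of these points has geometric
genus $1$ and link $\Sigma(2,3,7)$. Let $\pi:\tX\to S$ be a resolution for which $\pi^{-1}(C)$ has
simple normal crossings. Since $C$ is rational and unibranch, $\pi^{-1}(C)$ is a tree of rational
curves. It is negative definite because $C^2<0$. By Grauert's criterion \cite{Gr} it contracts to a
normal singularity $(X,o)$, whose link is a rational homology sphere.

Write $K_S$ and $K_C$ for the dualizing sheaves, and set $A=H^0(\cL^k)$ and
$B=H^0(K_C\otimes\cL^{1-k})$.

\begin{lemma}\label{lem:constr}
We have $p_g=N+\sum_{j=0}^{k-1}h^1(\cL^j)$. There are linear surjections $\mm\to A$ and $\cM\to B$,
denoted by a bar, such that for $f\in\mm$ and $\omega\in\cM$
$$f\omega=0\iff\bar f(p_i)\,\bar\omega(p_i)=0\ \text{ for all }i\leq N.$$
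\end{lemma}

\begin{proof}
The sequences $0\to\cL^j\to\cO_{(j+1)C}\to\cO_{jC}\to0$ are exact on global sections. For $j<k$
this is because $\cO_{jC}$ has only constant sections, and for $j\geq k$ because $H^1(\cL^j)=0$.
Every $f\in\mm$ vanishes to order at least $k$ along $C$. Let $\bar f\in A$ be its term of order
$k$. By the theorem on formal functions, $f\mapsto\bar f$ is onto.

We have $\pi_*\Omega^2_{\tX}=\cI K_S$, where $\cI$ is the ideal of $\{p_1,\ldots,p_N\}$. By the
Grauert--Riemenschneider theorem \cite{GR}, $H^1(\cI K_S)=0$. Hence $H^0(K_S)$ maps onto an
$N$--dimensional subspace of $\cM$, and $H^1(K_S)=0$. By duality on $jC$,
$$H^0(K_S(jC))/H^0(K_S)\simeq H^1(\cO_{jC})^*,$$
and by the first paragraph this space has dimension $\sum_{i<j}h^1(\cL^i)$. This gives the formula
for $p_g$. It also shows that all forms have a pole of order at most $k$ along $C$, and that the
restriction to $K_S(kC)|_C=K_C\otimes\cL^{1-k}$ maps $\cM$ onto $B$.

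Finally, $f\omega$ is a section of $K_S$ which restricts to $\bar f\bar\omega$ on $C$. It is zero
in $\cM$ exactly when it vanishes at $p_1,\ldots,p_N$.
\end{proof}

\subsection{The lattice cohomology of these singularities}
Index the faces of the cube $[0,1]^N$ by pairs $[J,J']$ with $J\subset J'\subset\{1,\ldots,N\}$.
Label $[J,J']$ by
$$\{f\in\mm:\bar f(p_i)=0\text{ for }i\in J'\}\ \sqcup\
\{\omega\in\cM:\bar\omega(p_i)=0\text{ for }i\in J^c\},$$
where $J^c=\{1,\ldots,N\}\setminus J$. Attach one extra edge at the vertex $[\emptyset,\emptyset]$.
Label it by $\mm\sqcup\{0\}$, and its free end by $\cO\sqcup\{0\}$.

This is a model of $\Theta_X$. Indeed, an independent set containing a unit lies only in the label
of the free end. By Lemma \ref{lem:constr}, any other independent set $\sigma$ selects one closed
face of the cube. It also selects the extra edge exactly when $\sigma\cap\cM\subset\{0\}$, and then
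that face contains $[\emptyset,\emptyset]$.

Let $r_A(J)$ and $r_B(J)$ be the ranks of the evaluation of $A$ and $B$ at the points $p_i$,
$i\in J$. Then
\begin{equation}\label{eq:cube}
w_{an}[J,J']=1-p_g+r_A(J')+r_B(J^c).
\end{equation}
The extra edge has weight $1$ and its free end has weight $0$. They add $1$ to $b_0$ and do not
affect the other $b_q$.

\begin{example}\label{ex:min}
{\bf Equality in Theorem \ref{th:B}.}
Take $N=\delta=r\geq2$, $k=1$, and $\cL$ of large degree. Then \eqref{eq:L} holds, $p_g=2r$, and
$r_A(J)=|J|$. Let $s$ be a coordinate on the normalization of $C$, with finite value $s_i$ over
$p_i$. The space $B=H^0(K_C)$ has the basis $ds/(s-s_i)^2$. As a section of $K_C$, the $i$-th form
is non-zero at $p_i$ and vanishes at the other cusps. So $r_B(J)=|J|$ too.

By \eqref{eq:cube}, a face of dimension $j$ has weight $1-r+j$. Thus the sublevel spaces of the
cube are its skeleta. We get $d=r-1$ and $b_0=(r-1)+(2^r-1)+1$, that is, $b_0-p_g=2^r-r-1$. For
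$q\geq1$, $b_q$ is the dimension of the space of $q$--cycles of the cube. This is the coefficient
of $t^q$ in
$$\frac{(2+t)^r-1}{1+t}=\sum_{s=0}^{r-1}(2+t)^s.$$
Together with \ref{ss:lower}, this proves Theorem \ref{th:B}.
\end{example}

\begin{example}\label{ex:dom}
{\bf One dominant $\kappa_q$.}
Fix $q\geq0$. For $a\gg0$ take
$$k=2,\qquad\delta=3a+1,\qquad\deg\cL=2a,\qquad N=2a-2-q,$$
with $\cL$ general. Then $\chi(\cL^2)=\chi(K_C\otimes\cL^{-1})=a$.

A torsion free sheaf of rank one on $C$ with $\chi=0$ has no sections after a general twist of
degree zero. To find one such twist, add $m\gg0$ smooth points, so that $h^0=m$, and then subtract
$m$ general ones. Since $\mathrm{Pic}^0(C)=\C^\delta$, non-zero powers of a general $\cL$ are
general. Hence no non-zero section of $\cL^2$ or of $K_C\otimes\cL^{-1}$ vanishes at $a$ of the
cusps. It follows that $\dim A=\dim B=a$, that $H^1(\cL^2)=H^0(\cL)=0$, and that
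$r_A(J)=r_B(J)=\min\{a,|J|\}$. For $j\geq3$ we have $\deg\cL^j\geq2\delta-2$ and $\cL^j\neq K_C$.
So \eqref{eq:L} holds, and $p_g=N+4a+1$.

By \eqref{eq:cube}, the shifted weight $w_{an}+p_g-1$ of $[J,J']$ is
$$\min\{a,|J'|\}+\min\{a,N-|J|\}.$$
Its sublevel space $\Sigma_m$ is empty for $m<a$, and is the whole cube for $m\geq2a$. For
$a\leq m<2a$ it is the union of the $(m-N)$--skeleton and of the two contractible complexes
$$D_m=\{|J'|\leq m-a\},\qquad D'_m=\{|J|\geq N+a-m\}.$$
Here $m-N\leq q+1$ and $\dim(D_m\cap D'_m)\leq q$. Therefore $b_j=0$ for $j>q+1$.

If $m<N$, then the skeleton and $D_m\cap D'_m$ are empty. There remain $q+2$ levels, and the cube
has at most $2^NN^j$ faces of dimension $j$. So $b_j=O(2^NN^j)$ as $a\to\infty$.

On the other hand, $\Sigma_{2a-1}=D_{2a-1}\cup D'_{2a-1}$, so its homology in degree $q+1$ is
$\widetilde H_q(D_{2a-1}\cap D'_{2a-1})$. This intersection has dimension $q$, and it has
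$\binom N{a-1}\binom{a-1}q$ faces of that dimension. Hence
$$b_{q+1}\geq\binom N{a-1}\binom{a-1}q-2^NN^{q-1}\geq\epsilon\,2^NN^{q-1/2},$$
with $\epsilon>0$ depending only on $q$.

By Theorem \ref{th:A}, $\kappa_j=0$ for $j>q$, $\kappa_q=b_{q+1}$, and $\kappa_j\leq b_j$ for $j<q$.
Thus $\kappa_q\to\infty$, while $p_g$ and all the other $\kappa_j$ are $o(\kappa_q)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:C}]
The conditions are sufficient by Theorem \ref{th:A}. Example \ref{ex:dom} shows that
$\lambda_q\geq0$ is necessary. Taking $N=0$, $k=1$ and $\deg\cL$ large in \ref{ss:constr} gives
singularities with $d=0$ and $p_g=\delta$ arbitrarily large. So $\lambda\geq0$ is necessary as well.
\end{proof}

\begin{problem}
For fixed $d$, Example \ref{ex:min} minimizes $\kappa_0$, $\kappa_{d-1}$ and every sum
$\kappa_{q-1}+\kappa_q$. {\it Does it minimize each $\kappa_q$ separately?} We do not know this for
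$0<q<d-1$.
\end{problem}

\section{Combinatorial lower bounds}\label{s:comb}

\subsection{Removing a vertex}
In this section $P$ is the minimal model of a graph $\Theta$.

\begin{lemma}\label{lem:del}
Let $g\in\cG_r$ and $v\notin\sigma_g$. If no element of $\cG_{r-1}$ has label $\sigma_g\cup\{v\}$,
then the minimal model of $\Theta-v$ has a basis element of degree $r$ with label $\sigma_g$.
\end{lemma}

\begin{proof}
Remove $v$ from all the labels of $P$. In the resulting model of $\Theta-v$, the element $g$ has no
face with label $\sigma_g$, and it is not a face of an element with that label. So it defines a
non-zero homology class of $P(\sigma_g)/\sum_{\tau\supsetneq\sigma_g}P(\tau)$. Now use (M2).
\end{proof}

Taking $g$ of top degree, we recover an inequality from \cite{DHS}:
\begin{equation}\label{eq:rho}
\rho(\Theta)\leq\max\{\rho(\Theta-v),\ \rho(\Theta_v)+1\}.
\end{equation}

\begin{lemma}\label{lem:crit}
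Let $\Theta$ be $r$--critical and let $v$ be a vertex. Then the elements of $\cG_r$ have empty
labels, $\rho(\Theta_v)\geq r-1$, and neither $\Theta$ nor $\Theta_v$ has an isolated vertex.
\end{lemma}

\begin{proof}
The first statement holds because $\rho(\Theta_u)<r$ for all $u$. By Lemma \ref{lem:del}, some
element of $\cG_{r-1}$ has label $\{v\}$. This gives the second statement, and shows that the empty
label occurs in the minimal model of $\Theta_v$ too. On the other hand, an isolated vertex $u$ of a
graph lies in all the labels of its minimal model, since the elements whose label contains $u$
already span a minimal model.
\end{proof}

\subsection{The ranks of the differentials}
Let $\Theta$ be finite and let $O$ be a set of vertices. Put $P/O=P/\sum_{v\in O}P(v)$. This
complex is spanned by the basis elements whose label avoids $O$. Let
$$\zeta(\Theta,O)=\sum_q\rank\big(\partial\,|\,(P/O)_{q+1}\big)\,t^q.$$
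When we pass to a subgraph, $O$ is replaced by its intersection with that subgraph. For $v\notin O$,
both $\zeta(\Theta-v,O)$ and $\zeta(\Theta_v,O)$ are at most $\zeta(\Theta,O)$, since they come from
a quotient complex and a subcomplex of $P/O$ respectively.

A {\it clique} is a possibly empty set of pairwise adjacent vertices. Part (b) below is a case of
Woodroofe's bound \cite{Wo}.

\begin{lemma}\label{lem:cliques}
Assume that $O$ is the union of $k\geq0$ cliques and of at most one further vertex.
\begin{itemize}
\item[(a)] $H_i(P/O)=0$ for $i>k$.
\item[(b)] If $O$ meets every edge, then $\rho(\Theta)\leq k+1$.
\item[(c)] If $r>k$ and $(P/O)_r\neq0$, then $\zeta(\Theta,O)\geq t^k(2+t)^{r-k-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (a) and (b) by induction on $|O|$. Suppose first that all the cliques are empty. Then (a)
holds because $P$ and every $P(v)$ are acyclic. Part (b) follows from \eqref{eq:rho}, since a graph
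without edges has $\rho=0$.

Otherwise choose $u$ in one of the cliques, and put $O'=O\setminus\{u\}$. That clique does not meet
$\Theta_u$, so in $\Theta_u$ we may replace $k$ by $k-1$. Now (b) follows from \eqref{eq:rho}, and
(a) from the exact sequence
$$0\to P(u)/O'\to P/O'\to P/O\to0.$$

For (c), first let $r=k+1$. Take a basis element $g$ of $(P/O)_r$. By repeated use of (M4),
$P(\sigma_g)$ is the minimal model of a subgraph, so $H_r(P(\sigma_g)/O)=0$ by (a). By minimality
$g$ is not a boundary in $P(\sigma_g)/O$. Hence $\partial g\neq0$ in $P/O$, and
$\zeta(\Theta,O)\geq t^k$.

For $r\geq k+2$ we use induction on the number of vertices outside $O$. By (b) there is an edge
$\{u,v\}$ disjoint from $O$. If one of $\Theta-u$, $\Theta-v$, $\Theta_u$, $\Theta_v$ satisfies the
hypothesis with the same $r$, then we are done. Assume that none of them does. Then the labels of
$(P/O)_r$ avoid $u$ and $v$, and by Lemma \ref{lem:del} both $P(u)/O$ and $P(v)/O$ are non-zero in
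degree $r-1$.

No label contains both $u$ and $v$. So $P(u)/O\oplus P(v)/O$ is a subcomplex of $P/O$, with quotient
$P/(O\cup\{u,v\})$. The rank of a differential is at least the sum of its ranks on a subcomplex and
on the quotient. Since $\{u,v\}$ is one more clique, induction gives
\begin{align*}
\zeta(\Theta,O)&\geq\zeta(\Theta_u,O)+\zeta(\Theta_v,O)+\zeta(\Theta,O\cup\{u,v\})\\
&\geq(2t^k+t^{k+1})(2+t)^{r-k-2}=t^k(2+t)^{r-k-1}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:zeta}
For any graph with $\rho(\Theta)\geq r$ one has $\zeta(\Theta)\geq\sum_{s=0}^{r-1}(2+t)^s$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. We may assume that $\Theta$ is
$r$--critical. For any vertex $v$, the subcomplex $P(v)\subset P$ gives
$$\zeta(\Theta)\geq\zeta(\Theta_v)+\zeta(\Theta,\{v\}).$$
By Lemma \ref{lem:crit}, $\rho(\Theta_v)\geq r-1$ and $(P/\{v\})_r\neq0$. So the first term is at
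least $\sum_{s=0}^{r-2}(2+t)^s$ by induction, and the second is at least $(2+t)^{r-1}$ by Lemma
\ref{lem:cliques}(c) with $k=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} T. \'Agoston and A. N\'emethi, {\it Analytic lattice cohomology of surface
singularities}, arXiv:2108.12294.

\bibitem{AN2} T. \'Agoston and A. N\'emethi, {\it Analytic lattice cohomology of surface
singularities, II (the equivariant case)}, arXiv:2108.12429.

\bibitem{AN3} T. \'Agoston and A. N\'emethi, {\it The analytic lattice cohomology of isolated
singularities}, arXiv:2109.11266.

\bibitem{AN4} T. \'Agoston and A. N\'emethi, {\it Analytic lattice cohomology of isolated curve
singularities}, arXiv:2301.08981.

\bibitem{At} C. A. Athanasiadis, {\it On the flag $f$-vector of a graded lattice with nontrivial
homology}, arXiv:1012.1451.

\bibitem{BS} D. Bayer and B. Sturmfels, {\it Cellular resolutions of monomial modules},
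J. Reine Angew. Math. 502 (1998).

\bibitem{BR} M. Brun and T. R\"omer, {\it Betti numbers of $\Z^n$-graded modules},
Comm. Algebra 32 (2004).

\bibitem{DHS} H. Dao, C. Huneke and J. Schweig, {\it Bounds on the regularity and projective
dimension of ideals associated to graphs}, J. Algebraic Combin. 38 (2013).

\bibitem{Gr} H. Grauert, {\it \"Uber Modifikationen und exzeptionelle analytische Mengen},
Math. Ann. 146 (1962).

\bibitem{GR} H. Grauert and O. Riemenschneider, {\it Verschwindungss\"atze f\"ur analytische
Kohomologiegruppen auf komplexen R\"aumen}, Invent. Math. 11 (1970).

\bibitem{HS} Y. Hiraoka and T. Shirai, {\it Minimum spanning acycle and lifetime of persistent
homology in the Linial--Meshulam process}, arXiv:1503.05669.

\bibitem{Me} R. Meshulam, {\it On the homological dimension of lattices}, Order 25 (2008).

\bibitem{N} A. N\'emethi, {\it Lattice cohomology of normal surface singularities},
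Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem{NS} A. N\'emethi and G. Schefler, {\it Lattice homology of integrally closed submodules
and Artin algebras}, arXiv:2603.26189.

\bibitem{Se} J.-P. Serre, {\it Local Algebra}, Springer, 2000.

\bibitem{STY} P. Skraba, G. Thoppe and D. Yogeshwaran, {\it Randomly weighted $d$-complexes:
minimal spanning acycles and persistence diagrams}, arXiv:1701.00239.

\bibitem{Wo} R. Woodroofe, {\it Matchings, coverings, and Castelnuovo--Mumford regularity},
J. Commut. Algebra 6 (2014).

\end{thebibliography}

\end{document}
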